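# A Delzant theorem for complete quaternionic Kähler manifolds of negative scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaternionic Kähler $4n$-manifolds with a free action of a torus of rank $n+1$ are described locally by one function satisfying linear equations. We solve the corresponding global problem in negative scalar curvature, allowing arbitrary stabilisers. Complete manifolds with proper moment map are classified equivariantly by certain convex polyhedra, and every finite such polyhedron is realised by an explicit metric. Properness is automatic if the action has a fixed point and the injectivity radius is positive.

## 1. Introduction

Let $T=\mathfrak t/2\pi\Lambda$ be a torus of rank $n+1$, and fix an inner product on $\mathfrak t$. In this paper a *toric manifold* is a connected complete quaternionic Kähler manifold $(M^{4n},g,Q)$ with $\mathrm{Ric}=-(n+2)g$, on which $T$ acts effectively, preserving $g$ and the rank three bundle $Q\subset\mathrm{End}\,TM$. For $n=1$, quaternionic Kähler means self-dual Einstein.

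### Previous results

Calderbank and Pedersen [CP] found the local form of these metrics for $n=1$. Ionaş [I1, I2] extended it to all $n$, in terms of a potential $V$. His theorem concerns (locally) free actions and does not address completeness or topology.

Bielawski [Bi] obtained global classifications in the hyperkähler case and in positive scalar curvature. In negative scalar curvature, the best global results I know are four-dimensional.

* Calderbank and Singer [CS1] constructed infinite-dimensional families of complete toric metrics on those resolutions of cyclic quotient singularities whose exceptional curves have self-intersection at most $-3$. They also proved $|S\cdot S|\ge3$ for every sphere $S$ of special orbits. Related quotients are studied in [BCGP].
* Araneda, Lucietti and Rallabhandi [ALR] proved that the metric is a multipole solution if an associated conformal Kähler metric extends to an ALE space with no further fixed points.

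### New results

Let $\mu\in\Gamma(\mathrm{Hom}(\mathfrak t,Q))$ be the moment map, and put
$$R=\{p\in M:\operatorname{rank}\mu(p)\le1\}.$$
Call $M$ *proper* if $|\mu|$ is a proper function. An *axis* is a two-dimensional component of the fixed set of a subtorus.

**Theorem A.** For a toric manifold the following are equivalent:

(a) $M$ is proper;

(b) $|\mu|$ is proper on some connected component of $R$.

If $T$ has a fixed point, they are also equivalent to:

(c) no axis has an end of finite area.

In particular, a toric manifold with a fixed point and positive injectivity radius is proper.

For $v,b_1,\dots,b_m\in\Lambda$ consider the concave function
$$f(\eta)=\eta(v)+\sum_j\min(0,\eta(b_j)),\qquad \eta\in\mathfrak t^*.\tag{1}$$
A *sail* is a nonempty closed convex set $\Delta\subset\mathfrak t^*$, with $0\notin\Delta$, having the following property. Near each $\xi\in\partial\Delta$ it coincides with a set $\{f\ge1\}$, where $v,b_1,\dots,b_m$ are part of a basis of $\Lambda$, $\xi(v)=1$ and $\xi(b_j)=0$. The hyperplanes $b_j^\perp$ that occur are its *walls*. A sail is *finite* if it has finitely many walls.

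Two toric manifolds are *equivalent* if there is a $T$-equivariant diffeomorphism $\Phi:M\to M'$ with $\Phi^*Q'\cong Q$ as $T$-vector bundles.

**Theorem B.**

1. Let $M$ be proper. Then $R$ is an equivariant deformation retract of $M$. Along $R$ one has $\mu=\xi\otimes I$ for a unit section $I$ of $Q$, and $\xi$ maps $R/T$ homeomorphically onto the boundary of a sail $\Delta(M)$, well defined up to sign. The sail is finite if and only if $b_2(M)<\infty$.
2. Proper toric manifolds $M,M'$ are equivalent if and only if $\Delta(M')=\pm\Delta(M)$.
3. Every finite sail is the sail of a proper toric manifold, whose potential $V$ is given by formula (6) below.

Thus equivalence classes of proper toric manifolds with $b_2<\infty$ correspond bijectively to finite sails up to sign.

**Corollary C.** A four-dimensional toric manifold with a fixed point, finite $b_2$ and positive injectivity radius is diffeomorphic to $\mathbb R^4$ or to one of the resolutions of Calderbank and Singer. This includes every conformally compact one with a fixed point.

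**Corollary D.** Every smooth projective toric variety $N$ of complex dimension $n$ is a totally geodesic Kähler submanifold of a complete simply connected quaternionic Kähler $4n$-manifold $M$ with $b_2(M)=b_2(N)$.

The sail cannot determine the metric, because of the deformations in [CS1]. I do not claim that every infinite sail is realised. Nor do I classify non-proper manifolds, such as the quotient of real hyperbolic 4-space by a parabolic translation.

## 2. Preliminaries

Let $I_1,I_2,I_3$ be a local quaternionic frame of $Q$. Declare it oriented and orthonormal, and put $\omega(A,B)=\sum_i g(I_iA,B)I_i$. With our normalisation the $Q$-component of the curvature endomorphism $\mathrm{Rm}(A,B)$ is $\frac12\omega(A,B)$.

For $X\in\mathfrak t$, viewed as a Killing field, $\mu_X$ is twice the $Q$-component of $\nabla X$ (see [GL]). The Killing identity $\nabla_A\nabla X=\mathrm{Rm}(A,X)$ gives
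$$\nabla_A\mu_X=\omega(A,X).\tag{2}$$
This equation determines $\mu_X$, since $Q$ has no nonzero parallel section. Invariance of $\mu_Y$ gives $\nabla_X\mu_Y=[\nabla X,\mu_Y]=\mu_X\times\mu_Y$. Hence
$$\omega(X,Y)=\mu_X\times\mu_Y\qquad(X,Y\in\mathfrak t).\tag{3}$$

**Lemma 1.** The boundary of a sail is contractible, and so is its intersection with each wall. The finite sails are exactly the nonempty sets $\{f\ge1\}$, with $f$ given by (1) for vectors $v,b_1,\dots,b_d\in\Lambda$ satisfying:

(U) If $f(\eta)>0$, then $v_\eta=v+\sum_{\eta(b_k)<0}b_k$ and the $b_k$ with $\eta(b_k)=0$ together form part of a basis of $\Lambda$.

*Proof.* Rays from the origin cross $\partial\Delta$ only inwards. So $C=\mathbb R_{>0}\Delta$ is an open convex cone and $\partial\Delta\cong C/\mathbb R_{>0}$. This gives the first assertion. Moreover $\Delta=\{\varphi\ge1\}$ for a homogeneous function $\varphi$ on $C$ that is locally of the form (1).

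The vectors $\pm b_j$ at a point $\xi$ are determined by the non-smooth locus of $\varphi$. At a nearby point $\eta$, exactly those with $\eta(b_j)=0$ occur. Since $C\cap b^\perp$ is connected, a vector $\pm b$ that occurs somewhere occurs all along $C\cap b^\perp$.

If $\Delta$ is finite, choose a point of $C$ on no wall, near which $\varphi=v$. Choose the signs of the wall vectors $b_k$ to make them positive there. Then $\varphi-\sum\min(0,b_k)$ is locally linear, so it equals $v$. Thus $\Delta=\{f\ge1\}\cap C$. This set is open and closed in the convex set $\{f\ge1\}$, hence equal to it. Condition (U) restates the local condition in the definition of a sail. ∎

We use the following form of the Tietze–Nakajima theorem (compare [BK]).

**Lemma 2.** Let $Y$ be connected and Hausdorff, and let $\phi:Y\to\mathfrak t^*$ be continuous and proper. Suppose every point has an open neighbourhood mapped homeomorphically onto a convex set. Then $\phi$ is a homeomorphism onto a closed convex set.

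*Proof.* Measure paths in $Y$ by the length of their images. This gives a length metric that induces the topology and has compact closed balls. So any two points are joined by a shortest path. Its image is locally straight, hence a segment. This proves injectivity and convexity. ∎

## 3. The rank-one locus

**Lemma 3.** Let $p\in R$. Then $\mu(p)=\xi\otimes I$ with $\xi\ne0$ and $|I|=1$. The stabiliser $H$ of $p$ is a torus of dimension $m+1\ge1$. Put $\chi=\xi|_{\mathfrak h}$.

(i) There is a basis $\chi,\alpha_1,\dots,\alpha_m$ of the weight lattice of $H$ such that the weights of $(T_pM,I)$ are $0$ and $\chi$, each $n-m$ times, together with the $\alpha_j$ and the $\chi-\alpha_j$.

(ii) Let $v,b_1,\dots,b_m$ be the dual basis. For $S\subset\{1,\dots,m\}$ put $v_S=v+\sum_{j\in S}b_j$, and let $N_S$ be the component through $p$ of the zero set of $v_S$. Each $N_S$ is a totally geodesic Kähler submanifold of real dimension $2n$, contained in $R$. Near $p$ we have $R=\bigcup_SN_S$.

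(iii) Extend $I$ and $\xi$ continuously along $R$. Then $\xi$ maps a neighbourhood of $[p]$ in $R/T$ homeomorphically onto a neighbourhood of $\xi(p)$ in $\{f=1\}$, with $f$ as in (1).

*Proof.* Let $O$ be the tangent space to the orbit. By (3), the spaces $O,I_1O,I_2O,I_3O$ are mutually orthogonal. So $\dim O=n-m$ with $m\ge0$, and $\dim H=m+1$.

The group $H$ embeds in the subgroup of $Sp(n)Sp(1)$ fixing $O$ pointwise. This subgroup is $(Sp(m)\times Sp(1))/\pm1$, which is connected of rank $m+1$. A maximal torus is its own centraliser, so the abelian group $H$ is a maximal torus. It fixes a unit $I\in Q_p$ and has the weights in (i), where $X\in\mathfrak h$ acts with $Q$-component $\frac12\chi(X)I$. Thus $\mu_X(p)=\chi(X)I$, which proves the first assertions and (i).

By (i), $\dim N_S=2n$. By (2), $I=\mu_{v_S}$ is a parallel unit section along $N_S$. It commutes with $\nabla v_S$, so it preserves $TN_S$, and $N_S$ is Kähler. By (3), every $\mu_X$ is a multiple of $I$ there, so $N_S\subset R$.

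Conversely, let $q\in R$ be near $p$. Applying the above at $q$ gives $v'\in\mathfrak h$ with $\mu_{v'}(q)\neq0$ and with a $2n$-dimensional zero set through $q$. By the slice theorem that component contains $p$, so $\chi(v')\ne0$. For each $j$, exactly one of $\alpha_j$ and $\chi-\alpha_j$ must then vanish on $v'$. Hence $v'$ is proportional to some $v_S$. This proves (ii).

On $N_S$ we have $\xi(v_S)=1$, and $\xi$ is a Kähler moment map by (2). The local normal form for toric moment maps identifies $N_S/T$, near $p$, with
$$\{\eta(v_S)=1,\quad \eta(b_j)\le0\ (j\in S),\quad \eta(b_j)\ge0\ (j\notin S)\}.$$
These sets are the facets of $\{f=1\}$, and they intersect as the $N_S$ do. ∎

Let $\hat R\to R$ be the double cover given by the two choices of $I$, so that $\xi$ is defined on $\hat R/T$.

A *stratum* is the component through some $p\in R$ of the fixed set of the stabiliser of $p$. It is a complete toric Kähler manifold. It lifts to $\hat R$, and its image under $\xi$ spans the rational affine subspace $\{\eta(v)=1,\ \eta(b_j)=0\}$. Fixed points of $T$ lie in $R$ by (3), and $\xi$ maps them into the dual lattice $\Lambda^*$.

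If $X(p)=0$ and $\mu_X(p)\neq0$, then $p\in R$ by (3). So $R$ is exactly the set of points where the Lie algebra of the stabiliser acts nontrivially on $Q$. A fixed component on which a subtorus acts trivially on $Q$ has dimension divisible by four. It follows that the axes are exactly the two-dimensional strata.

## 4. A gradient inequality

Let $\sigma_1\ge\sigma_2\ge\sigma_3\ge0$ be the singular values of $\mu$, and put
$$\psi=|\Lambda^2\mu|^2=\sum_{i<j}\sigma_i^2\sigma_j^2.$$
Then $R=\psi^{-1}(0)$. The function $\psi$ is real analytic, because $g$ is Einstein.

The next lemma is the key use of the sign of the curvature. For $n=1$, its first inequality corresponds to the condition $|dF|^2>F^2/4$ of [CP].

**Lemma 4.** On $M\setminus R$ we have $|\nabla\psi|^2\ge\frac89\psi^2$ and $g(\nabla\psi,\nabla|\mu|^2)>0$.

*Proof.* At a given point choose a quaternionic frame and orthonormal $X_i\in\mathfrak t$, $i\le\operatorname{rank}\mu$, such that $\mu_{X_i}=\sigma_iI_i$ and $\mu$ vanishes on their orthogonal complement. Put $W_i=-I_iX_i$. By (2),
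$$\nabla|\mu|^2=2\sum\sigma_iW_i,\qquad\nabla\psi=2\sum\sigma_i(|\mu|^2-\sigma_i^2)W_i.$$
By (3), for $(i,j,k)$ cyclic,
$$g(W_i,W_j)=g(I_kX_i,X_j)=\sigma_i\sigma_j.$$
So every term in either inner product is nonnegative. The terms with $\{i,j\}=\{1,2\}$ give the second inequality, and also $|\nabla\psi|^2\ge8\sigma_1^4\sigma_2^4$. Finally, $\psi\le3\sigma_1^2\sigma_2^2$. ∎

The invariant vector field $\psi\nabla\psi/|\nabla\psi|^2$ has bounded length and increases $\log\psi$ at unit rate. Since $M$ is complete, its flow on $M\setminus R$ is complete. Thus, equivariantly,
$$M\setminus R\cong\Gamma\times\mathbb R,\qquad\Gamma=\psi^{-1}(1).\tag{4}$$
This set is connected, because $R$ has codimension $2n\ge2$.

On each compact set, Łojasiewicz's inequality gives $|\nabla\psi|\ge c\psi^\theta$ with $c>0$ and $\theta<1$. As in [Le], it bounds the length of a trajectory in that set by a constant times the variation of $\psi^{1-\theta}$. Therefore:

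(Ł) For compact $K\subset R$ and $\delta>0$ there is $\varepsilon>0$ such that every trajectory segment in $\{\psi\le\varepsilon\}$ that comes within $\delta$ of $K$ has length less than $\delta$.

### Proof that (a) and (b) are equivalent

If $|\mu|$ is proper, it has a minimum, which lies in $R$ by Lemma 4. This gives (b).

Assume (b) for a component $R_0$. By Lemma 3, $R_0$ is open in $R$. Let $B\subset M\setminus R$ be the set of points $p$ whose downward trajectory converges to a point $r(p)\in R_0$. By (Ł), $B$ is nonempty and open, and the convergence is locally uniform.

We claim that $B$ is closed in $M\setminus R$. Let $p_i\in B$ tend to $p\notin R$. Since $|\mu|$ decreases along downward trajectories, the points $r(p_i)$ lie in a compact set $K\subset R_0$. Choose $\delta$ with $\operatorname{dist}(K,R\setminus R_0)>2\delta$, and take $\varepsilon$ from (Ł). The trajectory of each $p_i$ crosses $\{\psi=\varepsilon\}$ within $\delta$ of $K$. By (4), so does the trajectory of $p$. Then (Ł) shows that $p\in B$.

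Hence $B=M\setminus R$. Points near another component of $R$ would flow to that component, so $R=R_0$. By (Ł), the reparametrised flow is an equivariant deformation retraction onto $R$.

Let $K\subset R$ be compact and $c>0$. By (Ł) and the bound on the speed, $r^{-1}(K)\cap\{\psi\le c\}$ lies at bounded distance from $K$, so it is compact. Consequently $r|_\Gamma$ is proper. Since $|\mu|\circ r\le|\mu|$ and $\psi\le|\mu|^4$, the function $|\mu|$ is proper as well. ∎

### Proof of Theorem B(1)

Let $\Sigma$ be a component of $\hat R/T$. The map $[1,\infty)\times\Sigma\to\mathfrak t^*$, $(t,y)\mapsto t\xi(y)$, is proper. By Lemma 3 it is locally a homeomorphism onto an open subset of a convex set $\{f\ge1\}$. By Lemma 2 it is a homeomorphism onto a closed convex set $\Delta$, which is therefore a sail with boundary $\xi(\Sigma)$.

Since $0\notin\Delta$, the sets $\Delta$ and $-\Delta$ are disjoint. So the cover $\hat R\to R$ is trivial, and $R/T\cong\partial\Delta$. (For compact positive 4-orbifolds, an analogous convex piecewise linear function appears in [CS2].)

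Let $d\le\infty$ be the number of walls. Consider the Leray spectral sequence of $R\times_TET\to\partial\Delta$, with real coefficients. The coefficient sheaves are $\mathbb R$ in degree zero and $0$ in degree one. In degree two the stalks are the spaces $\mathfrak h^*$. Evaluation on the wall vectors maps this sheaf onto the sum of the constant sheaves on the walls. The kernel is the constant sheaf spanned by $\chi$. By Lemma 1,
$$H^1_T(M)=0,\qquad\dim H_T^2(M)=d+1.$$
The fibrations $M\to M\times_TET\to BT$ and $T\to M\times ET\to M\times_TET$ now give
$$d-n\le b_2(M)\le d+1+\tbinom{n+1}2,\qquad b_2(M)=d-n\ \text{ if }b_1(M)=0.\tag{5}$$
∎

## 5. Properness is detected on the axes

The area of an invariant region in an axis is proportional to the length of its image under $\xi$. So (a) implies (c).

Positive injectivity radius also implies (c). An axis is totally geodesic, so it too has positive injectivity radius. Its balls of a fixed small radius then have area bounded below [Cr].

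It remains to prove that (c) implies (b) when there is a fixed point. Let $y_0\in\hat R/T$ lie over that point, and let $\Sigma$ be the component of $y_0$. The local model $K_0=\{f\ge1\}$ at $y_0$ is a cone with apex $\xi(y_0)$.

Choose $X\in\mathfrak t$ close to $v+\frac12\sum b_j$ and in no proper rational subspace. Put $h(\eta)=\eta(X)$, and write $h$ also for $h\circ\xi$. Then $h$ is proper on $K_0$, with a positive minimum $h_0$ attained only at the apex. Also, $h$ is nonconstant on every rational affine subspace of positive dimension.

For $c>h_0$, let $\Sigma_c$ be the component of $\{h\le c\}\subset\Sigma$ containing $y_0$. In a local model, $\{h<c\}$ and $\{h\le c\}$ are the radial projections of the convex cones $\{h<cf\}$ and $\{h\le cf\}$. Hence:

(∗) Every point has arbitrarily small neighbourhoods in which both sets are connected and the first, if nonempty, is dense in the second.

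**Step 1: convex truncations.** Suppose $\Sigma_c$ is compact. Lemma 2 applies to
$$\{(t,y):t\ge1,\ y\in\Sigma_c,\ th(y)\le c\},$$
and embeds it as a convex set $\Delta_c$. This set agrees with $K_0$ near the apex, so it lies in $K_0$. By convexity, $\Sigma_c\cap\{h\le c'\}=\Sigma_{c'}$ for $h_0<c'<c$.

Let $c_*>h_0$ be the supremum of the $c$ for which $\Sigma_c$ is compact. If $c_*=\infty$, the $\Sigma_c$ exhaust $\Sigma$ and $h$ is proper, which gives (b). So suppose $c_*<\infty$, and put $U=\bigcup_{c<c_*}\Sigma_c$. This is a component of $\{h<c_*\}$, and $\xi$ embeds it with bounded image.

**Step 2: finitely many strata meet $U$.** We regard strata as subsets of $\Sigma$. Let $F$ be a stratum meeting $\Sigma_c$, where $c<c_*$, and let $A$ be the affine span of $\xi(F)$. Then $\xi(F\cap\Sigma_c)$ is open and closed in the convex set $A\cap\Delta_c$, so equals it.

By the choice of $X$, the minimum of $h$ on $F\cap\Sigma_c$ occurs at a fixed point. Fixed points map into $\Lambda^*$, so $U$ contains only finitely many. Each of them lies on finitely many strata.

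**Step 3: each $F\cap U$ is relatively compact.** We use induction on $k=\dim A$. The case $k=0$ is trivial. For $k=1$, a failure would give an end of finite area, contrary to (c).

Let $k\ge2$, and let $\Omega=\xi(F\cap U)$, a bounded convex set. Call $e\in\overline\Omega$ *attained* if $e=\xi(y)$ for some $y\in\overline{F\cap U}$.

In that case, let $W$ be a neighbourhood of $y$ in $F$ that maps onto the intersection of the local moment cone with a small open ball $D$. The connected set $W\cap\{h<c_*\}$ lies in $U$. Its image is open and closed in the convex set $\Omega\cap D$, so equals it. Thus $\xi^{-1}|_\Omega$ agrees near $e$ with the local inverse of $\xi$ at $y$. Hence the attained points form an open subset of $\overline\Omega$, and it suffices to show that all points are attained.

By induction and Step 2, every point in the closure of $\partial\Omega\cap\{h<c_*\}$ is attained. An unattained point $e$ would therefore lie in the relative interior of the $(k-1)$-dimensional face $\overline\Omega\cap\{h=c_*\}$. It would then lie on a segment $[e_0,e_1]$, in that relative interior, with attained endpoints.

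The local moment cone at each $e_i$ contains the half-space $\{h\le c_*\}$ of $A$. It cannot equal this half-space, whose boundary is not rational. So it is all of $A$.

On the interior of $\Omega$, the quotient metric of the toric Kähler manifold is the Hessian of a function $u$ [Gu]. By the preceding paragraph, this Hessian extends smoothly across $e_0$ and $e_1$, so $du$ is bounded near them. By Cauchy–Schwarz, an interior segment $[a,b]$ satisfies
$$\operatorname{length}([a,b])^2\le(du_b-du_a)(b-a).$$
Interior segments tending to $[e_0,e_1]$ thus have bounded length, and they start in a compact subset of $F$. By completeness they stay in a compact set. So $e$ is attained after all. (This parallels Shima's convexity theorem for complete Hessian manifolds [Sh].)

**Step 4.** Now $\overline U$ is compact, and by (∗) it is open in $\{h\le c_*\}$. So it has a compact neighbourhood on whose frontier $h>c_*$. Then $\Sigma_c$ is compact for some $c>c_*$, a contradiction. This completes the proof of Theorem A. ∎

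## 6. Uniqueness

An equivalence preserves $R$, by the last paragraph of §3. It also preserves the submanifolds $N_S$, the circles fixing them, and the weights $\pm\chi$ of $Q$. Where two of the $N_S$ meet, the relative sign of their generators is fixed by $\chi(v_S)=\chi(v_{S'})$. Since $R$ is connected, all the $v_S$ are determined up to one common sign. So is $\Delta=\bigcap\{\eta(v_S)\ge1\}$.

For the converse, let $M$ and $M'$ be proper. Choose the signs of $I$ and $I'$ so that they have the same sail $\Delta$.

### Adapted charts

Fix one facet normal $v_0$ of $\Delta$, so that $\xi(v_0)\ge1$ on $R$. Extend $I$ near $R$ as $\mu_{v_0}/|\mu_{v_0}|$. Let $L=I^\perp\subset Q$, with complex structure $I\times\,\cdot\,$. Write
$$\mu=\eta\otimes I+\zeta,\qquad\zeta\in\Gamma(\mathfrak t^*\otimes L).$$
Then $\zeta(v_0)=0$, and on $R$ we have $\zeta=0$ and $\eta=\xi$.

Fix $p\in R$ and use the notation of Lemma 3. Split $T=T'\times H$, and extend $\chi$ and the $\alpha_j$ trivially over $T'$. Near the orbit of $p$, trivialise $L$ unitarily so that $T$ acts on the fibre by $\chi$. Complete $b_1,\dots,b_m$ to a basis of $\ker\xi(p)$ by vectors $y_1,\dots,y_{n-m}$.

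**Lemma 5.** Near the orbit of $p$ there are equivariant coordinates
$$(\theta,s,u,z,w)\in T'\times\mathbb R^{n-m}\times\mathbb C^{n-m}\times\mathbb C^m\times\mathbb C^m,$$
in which $s_i,u_i,z_j,w_j$ have weights $0,\chi,\alpha_j,\chi-\alpha_j$, such that:

* $\eta(y_i)=s_i$ and $\zeta(y_i)=u_i$;
* $\zeta(b_j)-z_jw_j$ vanishes to second order along $R$;
* $\eta(b_j)=\frac12(|z_j|^2-|w_j|^2)$ on $R$.

*Proof.* The slice theorem gives coordinates with these weights. In any such coordinates $R=\{u=0,\ z_jw_j=0\text{ for all }j\}$, by Lemma 3(ii). A function whose weight is a nonzero multiple of $\chi$ vanishes on $R$, because $\chi(v_S)=1$.

By (2), the differentials of $\eta(y_i)$ and $\zeta(y_i)$ at $p$ are coordinates on $I_1O\oplus I_2O\oplus I_3O$ and vanish on its orthogonal complement. So we may take these functions as $s_i$ and $u_i$.

Fix $j$ and drop it from the notation. The zero set of $b$ is $\{z=w=0\}$, and $\mu_b$ vanishes there by (2). Its normal space is a quaternionic line, on which $b$ has weights $\pm1$. Along this set, the quadratic part of $\mu_b$ is $A\mapsto\frac12\omega(A,\nabla_Ab)$. Its norm is $\frac12|A^\perp|^2$, where $A^\perp$ is the normal component.

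By the smooth invariant theory of [Sc, Po] and averaging,
$$\zeta(b)=a_0zw+a_1|z|^2+a_2|w|^2+a_3\bar z\bar w,$$
with smooth coefficients of weights $0,\chi,\chi,2\chi$. The quadratic part shows that $a_0(p)\ne0$. Replace $(z,w)$ by
$$(a_0z+a_2\bar w,\ \ w+a_1\bar z/a_0).$$
The product of the new coordinates differs from $\zeta(b)$ by $\bar z\bar w$ times a function of weight $2\chi$. Both factors vanish on $R$. Doing this for every $j$ gives the second property.

In the new coordinates we similarly have $\eta(b)=\beta|z|^2-\gamma|w|^2$ on $R$, with $\beta,\gamma$ smooth and invariant. They are positive at $p$, since $\nabla b=\pm I$ on the two weight lines. On $R\cap\{z=w=0\}$, the norm of $(\beta|z|^2-\gamma|w|^2,\ zw)$ must be a quadratic form. This forces $4\beta\gamma=1$ there.

Define an invariant function $\lambda>0$ by
$$\lambda^2=2\,\beta|_{w=0}\cdot\gamma|_{z=w=0}\,/\,\gamma|_{z=0}.$$
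Then $\lambda^2=2\beta$ on $R\cap\{w=0\}$, and $\lambda^{-2}=2\gamma$ on $R\cap\{z=0\}$. Replacing $(z,w)$ by $(\lambda z,w/\lambda)$ gives the third property and preserves the others. ∎

### Gluing near $R$

Matching adapted charts of $M$ and $M'$ gives local equivariant diffeomorphisms $\Phi_a$, whose domains cover $R$, together with unitary lifts $L\to L'$. Under these lifts they satisfy, along $R$,
$$\xi'\circ\Phi_a=\xi,\qquad\nabla\zeta'\circ d\Phi_a=\nabla\zeta.\tag{†}$$
We glue them by the method of Haefliger and Salem [HS]. Call a continuous function on an open subset of $\partial\Delta$ *piecewise smooth* if its pullback to each $N_S$ is smooth.

We claim that a transition map $\Phi_b^{-1}\Phi_a$ acts on $L|_R$ through a unique piecewise smooth function $\tau_{ab}$ with values in $T$.

In an adapted chart, the transition map translates $\theta$ by an invariant function and multiplies $L$ by an invariant unit function $\lambda$. Also, for each $j$,
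$$z\mapsto\beta z+\beta'\bar w,\qquad w\mapsto\gamma w+\gamma'\bar z.$$
Here $\beta,\gamma$ are invariant, while $\beta',\gamma'$ have weight $\chi$ and so vanish on $R$.

The first equation in (†) gives $|\beta|=1$ on $R\cap\{w=0\}$ and $|\gamma|=1$ on $R\cap\{z=0\}$. By the second, the product of the two images equals $\lambda zw$ to first order along $R$. Differentiate in $w$ along $R\cap\{w=0\}$, divide by $z$, and let $z\to0$. This gives $\beta\gamma=\lambda$ on $R\cap\{z=w=0\}$.

Define $\tau_{ab}$ as follows. Its $T'$-component is the translation of $\theta$. Its value under the character $\chi$ is $\lambda$. Its value under $\alpha_j$ is $\beta$ on $\{w_j=0\}$ and $\lambda/\gamma$ on $\{z_j=0\}$. This function is piecewise smooth and acts as required. It is unique because $T$ acts freely on a dense subset of the unit circle bundle of $L|_R$. This proves the claim.

The sheaf of piecewise smooth $\mathfrak t$-valued functions is fine, and $H^2(\partial\Delta;\Lambda)=0$. So, after refining the cover, the cocycle $(\tau_{ab})$ is the coboundary of a cochain $(\tau_a)$.

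A piecewise smooth function extends locally to a smooth invariant function on $M$. To see this, set $u=0$ and apply $\prod_j(\pi_j+\pi_j'-\pi_j\pi_j')$, where $\pi_j$ sets $z_j=0$ and $\pi_j'$ sets $w_j=0$. Extend the local logarithms of the $\tau_a$ in this way. Composing the $\Phi_a$ with the resulting maps $q\mapsto\tau_a(q)^{\pm1}q$ preserves (†). We may therefore assume that the $\Phi_a$ and their lifts agree on $R$.

Near $R$, let $\Phi$ be the Riemannian centre of mass of the $\Phi_a$, weighted by an invariant partition of unity $\rho_a$. It is smooth and equivariant. Along $R$ we have $d\Phi=\sum\rho_a\,d\Phi_a$, so (†) holds for $\Phi$.

Thus $\ker d\Phi\subset\ker\nabla\zeta$. By Lemma 5, $\ker\nabla\zeta$ is spanned by the tangent spaces of the $N_S$, and on this span all the $d\Phi_a$ agree. So $d\Phi$ is invertible along $R$. Since $\Phi|_R$ is a homeomorphism onto $R'$, the map $\Phi$ identifies invariant neighbourhoods of $R$ and $R'$.

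### From neighbourhoods to the whole manifold

Using (4), call
$$R\cup\{(q,t):t\le\tau(q)\}$$
a *tube*, where $\tau:\Gamma\to\mathbb R$ is smooth and invariant. Each tube is a closed neighbourhood of $R$, because $r|_\Gamma$ is proper. Each neighbourhood of $R$ contains a tube, because the flow converges locally uniformly.

We finish with the infinite repetition argument of Mazur and Stallings [St]. In the common neighbourhood choose tubes $D_2'\subset D_2\subset D_1'\subset D_1$, each in the interior of the next, where primes denote tubes of $M'$. Let $c_3,c_2,c_1$ be the successive equivariant cobordisms between their boundaries, listed from the inside out. Identify the boundaries with $\Gamma$ and $\Gamma'$ using the flows.

Then $c_3c_2$ and $c_2c_1$ are products. Hence $c_1\cong c_3c_2c_1\cong c_3$, and $c_1c_2$ is a product too. Therefore, equivariantly,
$$M\cong D_2(c_2c_1)(c_2c_1)\cdots=D_1'(c_1c_2)(c_1c_2)\cdots\cong M'.$$
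This diffeomorphism agrees with $\Phi$ near $R$. Over $R$ we have identified $Q=\mathbb RI\oplus L$ with $Q'$, and this identification extends over $M$ by the deformation retraction. Theorem B(2) follows. ∎

## 7. Existence

We use the quotient theorem of Galicki and Lawson [GL]. Suppose a group $G$ of automorphisms acts freely and properly on the zero set $Z$ of its moment map. Then $Z/G$, with the submersion metric, is quaternionic Kähler with the same reduced scalar curvature, and $Q|_Z$ descends to its quaternionic structure. The proof is local, so $G$ need not be compact (compare [BCGP]). By (2), moment maps of Killing fields commuting with $G$ also descend.

Let $\Delta=\{f\ge1\}$ be a finite sail, with $v,b_1,\dots,b_d$ as in Lemma 1. Let $y_0,\dots,y_n$ be any basis of $\mathfrak t$.

**The ambient space.** On quaternionic vectors $\mathbf u=(a,c,q_1,\dots,q_d,p_0,\dots,p_n)$ take the Hermitian form
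$$\langle\mathbf u,\mathbf u'\rangle=\bar ac'+\bar ca'-\sum\bar q_kq_k'-\sum\bar p_jp_j'.$$
Its positive lines form a quaternionic hyperbolic space $\mathcal H$ of quaternionic dimension $d+n+2$. Normalise $a=1$, and put
$$\kappa=\tfrac12\langle\mathbf u,\mathbf u\rangle=\operatorname{Re}c-\tfrac12(|q|^2+|p|^2)>0.$$
Consider the following commuting skew-Hermitian operators, whose unlisted components are zero:

* $E_0\mathbf u=\frac i2\mathbf u$;
* $E_k\mathbf u$ has $q_k$-component $-iq_k$, for $1\le k\le d$;
* $P\mathbf u$ has $c$-component $ia$;
* $Y_j\mathbf u$ has $p_j$-component $a$ and $c$-component $p_j$.

They generate a closed group of isometries $\mathcal A\cong T^{d+1}\times\mathbb R^{n+2}$. The operators $E_0,\dots,E_d$ form a lattice basis of the compact factor.

Up to an irrelevant overall sign, the moment map is $\mu_A=\langle\mathbf u,A\mathbf u\rangle/\kappa\in\operatorname{Im}\mathbb H$. Thus
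$$\kappa\mu_P=i,\qquad\kappa\mu_{E_k}=\bar q_kiq_k,\qquad\kappa\mu_{Y_j}=2\operatorname{Im}p_j,$$
$$2\kappa\mu_{E_0}=ic+\bar ci-\sum\bar q_kiq_k-\sum\bar p_jip_j.$$
Write $q=z+w\mathrm j$ and $p=z'+w'\mathrm j$ with complex entries, and let $\eta$ be the $i$-component of $\mu$. Then
$$\kappa\,\eta(E_k)=|z_k|^2-|w_k|^2,\qquad\eta(E_0)=1+\frac{|w|^2+|w'|^2}{\kappa}.$$
Consequently
$$\eta(E_0)+\sum_{k\ge1}\min(0,\eta(E_k))\ge1.\tag{‡}$$

**The quotient.** Define a surjection $\mathcal A\to T$ by
$$E_0\mapsto v,\qquad P\mapsto v,\qquad E_k\mapsto b_k,\qquad Y_j\mapsto y_j.$$
Its kernel $G$ is closed and has dimension $d+2$. On the zero set $Z$ of its moment map, $\mu$ factors through $\mathfrak t$, and $\eta\in\Delta$ by (‡).

We check that $G$ acts freely on $Z$. An element fixing a point lies in the compact factor, so has the form $\exp(\sum_{k\ge0}\theta_kE_k)$. It acts by
$$z_k\mapsto e^{-i\theta_k}z_k,\qquad w_k\mapsto e^{i(\theta_0-\theta_k)}w_k.$$
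So, modulo $2\pi$, we have $\theta_k=0$ if $\eta(b_k)>0$, and $\theta_k=\theta_0$ if $\eta(b_k)<0$. Its image in $T$ is therefore
$$\exp\Big(\theta_0v_\eta+\sum_{\eta(b_k)=0}\theta_kb_k\Big).$$
By (U), this is trivial only if the element itself is trivial.

Hence $Z/G$ is a quaternionic Kähler $4n$-manifold with an action of $T$. It is complete, since $Z$ is closed in $\mathcal H$ and $Z\to Z/G$ is a Riemannian submersion.

**Its sail.** The moment map has rank one exactly where $z_kw_k=0$ for all $k$, $w'=0$ and $c\in\mathbb C$. There (‡) is an equality, so $\eta\in\partial\Delta$.

Conversely, given $\eta\in\partial\Delta$, put $\kappa=1/\eta(v)$ and
$$z_k=\sqrt{\kappa\max(0,\eta(b_k))},\qquad w_k=\sqrt{\kappa\max(0,-\eta(b_k))},$$
$$p_j=\tfrac i2\kappa\,\eta(y_j),\qquad c=\kappa+\tfrac12(|q|^2+|p|^2).$$
This is a rank-one point of $Z$ over $\eta$, and it depends continuously on $\eta$. Every rank-one point over $\eta$ lies in its $\mathcal A$-orbit, because the $Y_j$ translate $\operatorname{Re}p_j$, $P$ translates $\operatorname{Im}c$, and the $E_k$ rotate the $q_k$.

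So $\eta$ identifies $R/T$ with $\partial\Delta$. Let $M_\Delta$ be the component of $Z/G$ containing $R$. Over the interior of a facet the stabiliser is the circle generated by $v_\eta$, which acts on $Q$ with weight one. Thus the action is effective. By Theorem A, $M_\Delta$ is proper, and its sail is $\pm\Delta$.

**The potential.** For $x\in\mathrm{Hom}(\mathfrak t,\mathbb R^3)$ with $x_v\ne0$, put $e=x_v/|x_v|$ and
$$V(x)=|x_v|-\frac12\sum_{k=1}^d\big(|x_{b_k}|-x_{b_k}\cdot e\big)-\sum_{j=0}^n\frac{|x_{y_j}\times e|^2}{4|x_v|}.\tag{6}$$
On $Z$ we have $\mu_v=i/\kappa$. The three terms of $V(\mu)$ are then $\eta(E_0)$, $-|w|^2/\kappa$ and $-|w'|^2/\kappa$. So $V(\mu)=1$.

Up to constants, the Swann bundle has hyperkähler potential $\kappa$ and moment map $x=\kappa\mu$, and we have shown that $\kappa=V(x)$. Thus (6) is, up to a constant, the potential of [I1] for $M_\Delta$. This proves Theorem B(3). ∎

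## 8. The corollaries

**Proof of Corollary C.** By Theorems A and B, the manifold is proper and its sail is a finite polygon with at least one vertex. Let $v_0,\dots,v_d$ be the successive edge normals.

Consecutive normals form a basis of $\Lambda$, and $v_{j-1},v_{j+1}$ lie on opposite sides of $\mathbb Rv_j$. So $v_{j-1}+v_{j+1}=e_jv_j$ with $e_j\in\mathbb Z$. At the vertex where $\xi(v_{j-1})=\xi(v_j)=1$, convexity gives $e_j-1=\xi(v_{j+1})>1$. Thus $e_j\ge3$.

The sequence $(e_j)$ determines the sail up to $GL(\Lambda)$. Up to sign, the $e_j$ are the self-intersections of the compact axes (see [CS1]).

If $d=1$, the sail is that of real hyperbolic space. Otherwise, [CS1] provides a conformally compact toric metric on the resolution with self-intersections $-e_j$. Conformally compact metrics have positive injectivity radius, so this metric is proper, and it has the same sail up to $GL(\Lambda)$. Apply Theorem B(2). ∎

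**Proof of Corollary D.** Let
$$\Pi=\{x\in\mathbb R^n:\lambda_k+\langle u_k,x\rangle\ge0,\ 1\le k\le d\}$$
be an integral Delzant polytope of $N$, with $d$ facets and primitive normals $u_k$. In $\Lambda=\mathbb Z\oplus\mathbb Z^n$ put $v=(1,0)$ and $b_k=(l\lambda_k,u_k)$, where $l$ is a large integer.

If $f(\eta_0,\eta')>0$, then $\eta_0>0$, and $x=\eta'/(l\eta_0)$ satisfies $\lambda_k+\langle u_k,x\rangle>-1/l$ for every $k$. By compactness, for $l$ large the facets with $\lambda_k+\langle u_k,x\rangle\le0$ have a common point. Their normals are then part of a basis of $\mathbb Z^n$, and (U) follows.

The resulting sail $\Delta$ has $l\Pi$ as a facet. Over this facet lies a compact totally geodesic toric Kähler submanifold of $M_\Delta$ with polytope $l\Pi$, which is therefore isomorphic to $N$.

The section constructed in §7 gives a proper surjection $T\times\partial\Delta\to R$ with connected fibres, which is surjective on fundamental groups. Since $\partial\Delta$ is contractible and $T$ has a fixed point, $R$ is simply connected. Hence so is $M_\Delta$. By (5), $b_2(M_\Delta)=d-n=b_2(N)$. ∎
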